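\documentclass[reqno]{amsart}

\usepackage{fullpage,parskip}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mfsu}{\mathfrak{su}}
\newcommand{\qd}[1]{\{#1\}}
\newcommand{\Uq}{U_q(\mfsl(2,\R)_t)}

\title{A short proof of the classification of irreducible representations of quantum $SL(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

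\begin{abstract}
We give a short proof of the classification, due to De Commer and Dzokou Talla, of the irreducible admissible $*$-representations of the coideal $*$-algebra $\Uq$. The defining relations of this algebra say that a $2\times 2$ matrix is a multiple of a projection, has a prescribed quantum trace, and commutes with a second matrix. Diagonalizing the second matrix splits the projection into $2\times 2$ blocks. One multiplication of blocks then gives both the constraints on a representation and the existence of every representation which they allow.
\end{abstract}

\maketitle

\section*{Introduction}

Let $0<q<1$ and $t\in\R$. The Drinfeld double of $U_q(\mfsu(2))$ and $\mcO_q(SU(2))$ is a quantization of $\mfsl(2,\C)$ as a real Lie algebra. It contains a Podle\'s sphere \cite{Pod87} and an element $B_t$ of the kind studied by Koornwinder \cite{Koo93}. Together they generate a coideal $*$-subalgebra $\Uq$, which deforms a conjugate of $\mfsl(2,\R)$.

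In \cite{DCDz24}, De Commer and Dzokou Talla introduced this algebra and classified its irreducible admissible $*$-representations (Theorems 3.16 and 3.17 there). Their proof follows the ladder method of Bargmann \cite{Bar47}. Raising and lowering operators are extracted from spin $1$ matrix coefficients, and the quadratic relations between them are found by a direct computation. Existence needs a separate argument: a universal module is induced from $\C[B_t]$, a basis for it is obtained from the absence of zero divisors in $\mcO_q(SU(2))$, and an invariant form is constructed by a Hopf algebra calculation. Tanaka \cite{Tan23} later used the same ladder relations to show that admissibility is automatic for irreducible representations of the associated C$^*$-algebra. For $t=0$, Gaudillot-Estrada \cite{GE25} classified the simple Harish-Chandra modules by parabolic induction, relying on \cite{DCDz24} to decide which are unitarizable. We are not aware of another proof of the unitary classification.

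In this paper, we prove both theorems, for all $t$, by linear algebra in spin $1/2$. The generators are arranged in two self-adjoint $2\times2$ matrices $Q$ and $D$, for which the relations become
\[
QD=DQ,\qquad qQ_{11}+q^{-1}Q_{22}=q^{a+1}+q^{-a-1},\qquad Q^2=(q^a+q^{-a})Q,
\]
where $t=q^a-q^{-a}$. The first relation splits $Q$ into blocks, each joining two neighbouring weight spaces. The second expresses the diagonal entries of all blocks through one operator, which turns out to be the Casimir element. The third is then a single block identity, whose entries are the ladder relations and the centrality of the Casimir element. Each step is an equivalence, so existence comes with no further work. Spin $1$ coefficients, universal modules and invariant forms are not needed, and we use no result of \cite{DCDz24}. The only inputs are the construction of the Drinfeld double and the standard presentation of the Podle\'s sphere.

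Several ingredients have earlier sources. The matrix $Q$ is a scalar shift of the matrix used in \cite{DCDz24} to define the sphere. The weight-dependent basis of $\C^2$ which diagonalizes $D$ is the spin $1/2$ case of the eigenbases in \cite{Koo93}, and changes of basis of this kind are the vertex-IRF transformations of \cite{Sto03}. The coefficients in Lemma \ref{LemTrace} are the weights of the graph attached to a Podle\'s sphere in \cite{DCY15}, and the block form of a projection is familiar from \cite{Hal69}. The last step, from ladder relations to a list, is Bargmann's argument, as in \cite{DCDz24}; our strings play the role of the $c$-sets of \cite[Section 6]{DC16}. What we add is the matrix form of the full set of relations and its solution by blocks.

The \emph{first section} contains the linear algebra. The \emph{second section} recalls $\Uq$ and puts its relations in matrix form. The classification is proved in the \emph{third section}, and the \emph{fourth section} comments on the scope of the method.

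\section{Quantum traces of block operators}\label{SecBlock}

Throughout, $0<q<1$. We write
\[
\kappa=q-q^{-1},\qquad [[x]]=q^x-q^{-x},\qquad \qd{x}=q^x+q^{-x}.
\]
The map $x\mapsto[[x]]$ is a bijection of $\R$. The number $\qd{x}$ is a positive, strictly increasing function of $|x|$, and $\qd{x}\qd{y}=\qd{x+y}+\qd{x-y}$. Inner products are linear in the second variable.

For an element $H$ of a unital algebra, and a $2\times2$ matrix $T$ over that algebra, put
\[
D(H)=\begin{pmatrix} qH& i\kappa\\ -i\kappa& q^{-1}H\end{pmatrix},\qquad \Tr_q(T)=qT_{11}+q^{-1}T_{22}.
\]
For $c\in\R$, consider the orthonormal basis
\[
u_c^+=\frac{1}{\sqrt{\qd{c}}}\begin{pmatrix} q^{c/2}\\ -iq^{-c/2}\end{pmatrix},\qquad
u_c^-=\frac{1}{\sqrt{\qd{c}}}\begin{pmatrix} q^{-c/2}\\ iq^{c/2}\end{pmatrix}
\]
of $\C^2$, and let $p_c^\pm$ be the orthogonal projection onto $\C u_c^\pm$. Then
\begin{equation}\label{EqDiag}
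\qd{c}\,p_c^+=\begin{pmatrix} q^c& i\\ -i& q^{-c}\end{pmatrix},\qquad
D([[c]])=[[c-1]]+\kappa\qd{c}\,p_c^+=[[c+1]]\,p_c^++[[c-1]]\,p_c^-.
\end{equation}

Now let $V=\bigoplus_{c\in\R}V_c$ be an algebraic orthogonal direct sum of pre-Hilbert spaces, and let $H$ act on $V_c$ by the scalar $[[c]]$. We identify $2\times2$ matrices of operators on $V$ with operators on $\C^2\otimes V$. By \eqref{EqDiag}, the operator $D(H)$ acts on $u_c^\pm\otimes V_c$ by $[[c\pm1]]$. It is therefore diagonalizable, and its eigenspace at $[[c+1]]$ is
\[
W_{c+1}=(u_c^+\otimes V_c)\oplus(u_{c+2}^-\otimes V_{c+2})\cong V_c\oplus V_{c+2},
\]
where the identification is isometric. So an operator $T$ commutes with $D(H)$ if and only if it is a direct sum of blocks
\begin{equation}\label{EqBlocks}
T|_{W_{c+1}}=\begin{pmatrix} T_c^+& *\\ *& T_{c+2}^-\end{pmatrix},\qquad T_c^\pm\colon V_c\to V_c.
\end{equation}
The quantum trace sees only the diagonal entries of these blocks.

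\begin{Lem}\label{LemTrace}
If $T$ commutes with $D(H)$, then for all $v\in V_c$
\[
\qd{c}\Tr_q(Tp_c^\pm)v=\qd{c\pm1}\,T_c^\pm v.
\]
\end{Lem}

\begin{proof}
Put $K=\mathrm{diag}(q,q^{-1})$. For $u\in\C^2$, let $\langle u|\colon\C^2\otimes V\to V$ be the map $w\otimes v\mapsto\langle u,w\rangle v$. By the definition of $\Tr_q$,
\[
\Tr_q(Tp_c^\pm)v=\langle Ku_c^\pm|\,T(u_c^\pm\otimes v).
\]
By \eqref{EqBlocks}, we have $T(u_c^\pm\otimes v)=u_c^\pm\otimes T_c^\pm v+u_{c\pm2}^\mp\otimes v'$ for some $v'\in V_{c\pm2}$. The vector $Ku_c^\pm$ is a multiple of $u_{c\pm2}^\pm$, hence orthogonal to $u_{c\pm2}^\mp$, so the second term does not contribute. For the first term, $\langle Ku_c^\pm,u_c^\pm\rangle=\qd{c\pm1}/\qd{c}$.
\end{proof}

\section{The coideal $*$-algebra $\Uq$ in matrix form}

From now on we fix $a\in\R$ and put $t=[[a]]$. We follow the conventions of \cite{DCDz24}, and refer to \cite{KS97} for background.

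\subsection{The Drinfeld double and the Podle\'s sphere}

The Hopf $*$-algebra $U_q(\mfsu(2))$ has generators $e,f,k^{\pm1}$, with
\begin{gather*}
ke=q^2ek,\qquad kf=q^{-2}fk,\qquad ef-fe=\kappa^{-1}(k-k^{-1}),\qquad e^*=fk,\qquad k^*=k,\\
\Delta(e)=e\otimes1+k\otimes e,\qquad \Delta(f)=f\otimes k^{-1}+1\otimes f,\qquad \Delta(k)=k\otimes k.
\end{gather*}
In terms of matrix units, its spin $1/2$ representation is $\pi(e)=q^{1/2}E_{12}$, $\pi(f)=q^{-1/2}E_{21}$, $\pi(k)=\mathrm{diag}(q,q^{-1})$. The matrix coefficients of $\pi$ form a unitary matrix $U$, whose entries generate the dual Hopf $*$-algebra $\mcO_q(SU(2))$.

The Drinfeld double $\mcD$ is the $*$-algebra generated by these two $*$-algebras, subject to the exchange relations
\begin{equation}\label{EqDouble}
(\pi\otimes\id)(\Delta^{\mathrm{op}}(h))\,U=U\,(\pi\otimes\id)(\Delta(h)),\qquad h\in U_q(\mfsu(2)).
\end{equation}
Multiplication is a bijection $\mcO_q(SU(2))\otimes U_q(\mfsu(2))\to\mcD$, see \cite[Section 8.2]{KS97}.

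Consider the self-adjoint element and the self-adjoint matrix
\[
H=i\kappa q^{-1/2}(e-fk)+tk,\qquad Q=\qd{a}\,U^*p_a^+U.
\]
In the notation of \cite{DCDz24}, these are $H=i\kappa B_t$ and $Q=E_t+q^a$. The entries of $Q$ generate the Podle\'s sphere $\mcO_q(S_t^2)$. We use its standard presentation (\cite{Pod87}, see also \cite[Section 4.5]{KS97}): one has
\begin{equation}\label{EqQ}
Q=\begin{pmatrix} q^a+q^{-1}Z& Y\\ X& q^{-a}-qZ\end{pmatrix},\qquad X^*=Y,\qquad Z^*=Z,
\end{equation}
and a complete set of relations for $X,Y,Z$ is
\begin{equation}\label{EqPod}
XZ=q^2ZX,\qquad ZY=q^2YZ,\qquad XY=1-qtZ-q^2Z^2,\qquad YX=1-q^{-1}tZ-q^{-2}Z^2.
\end{equation}

\begin{Def}[\cite{DCDz24}]
The $*$-algebra $\Uq$ is the subalgebra of $\mcD$ generated by $\mcO_q(S_t^2)$ and $H$. Its \emph{Casimir element} is $\Omega_t=iq^{-1}X+ZH-iqY$.
\end{Def}

\subsection{The matrix presentation}

We abbreviate $D=D(H)$.

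\begin{Prop}\label{PropPres}
The $*$-algebra $\Uq$ is the universal unital $*$-algebra generated by a self-adjoint element $H$ and the entries of a self-adjoint $2\times2$ matrix $Q$, subject to
\[
\mathrm{(a)}\quad QD=DQ,\qquad\quad \mathrm{(b)}\quad \Tr_q(Q)=\qd{a+1},\qquad\quad \mathrm{(c)}\quad Q^2=\qd{a}Q.
\]
\end{Prop}

\begin{proof}
A self-adjoint matrix satisfies (b) exactly when it has the form \eqref{EqQ}. In that case
\[
Q^2-\qd{a}Q=\begin{pmatrix} YX+q^{-1}tZ+q^{-2}Z^2-1& q^{-1}ZY-qYZ\\ q^{-1}XZ-qZX& XY+qtZ+q^2Z^2-1\end{pmatrix},
\]
so (c) is equivalent to \eqref{EqPod}. Thus (b) and (c) present $\mcO_q(S_t^2)$.

Next we check (a) in $\mcD$. Since $\Delta(H)=(H-tk)\otimes1+k\otimes H$, we have $(\pi\otimes\id)(\Delta(H))=D$. So \eqref{EqDouble} gives
\[
UDU^*=1\otimes(H-tk)+\pi(H)\otimes k.
\]
By \eqref{EqDiag}, the projection $p_a^+$ commutes with $\pi(H)=D([[a]])$, and hence with $UDU^*$. This is (a).

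Finally, the entries of (a) show that
\begin{equation}\label{EqMove}
HQ_{jl}\in\C\,Q_{jl}H+\sum_{m,n}\C\,Q_{mn}.
\end{equation}
The universal algebra is therefore spanned by the products $xH^n$ with $x\in\mcO_q(S_t^2)$. The powers of $H$ are linearly independent in $U_q(\mfsu(2))$, so multiplication embeds $\mcO_q(S_t^2)\otimes\C[H]$ in $\mcD$. Hence the universal algebra maps isomorphically onto $\Uq$.
\end{proof}

The entries of (a) are the commutation relations between $B_t$ and $X,Y,Z$ listed in \cite[Lemma 2.6]{DCDz24}.

\section{Representation theory of $\Uq$}

A \emph{$*$-representation} is a $\Uq$-module $V$ with an inner product such that $\langle v,xw\rangle=\langle x^*v,w\rangle$ for all $v,w\in V$ and $x\in\Uq$. The operators $X,Y,Z$ are then bounded, since $Q/\qd{a}$ is a self-adjoint idempotent. We put $V_c=\Ker(H-[[c]])$, and call $c\in\R$ a \emph{weight} if $V_c\neq0$. So $V_c$ is the eigenspace of $iB_t$ at $[c]=[[c]]/\kappa$. The following notions are those of \cite{DCDz24}.

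\begin{Def}
A $*$-representation $V$ is called
\begin{itemize}
\item \emph{admissible} (or $\widetilde{SL}(2,\R)$-admissible) if $V=\bigoplus_cV_c$ and each $V_c$ is finite-dimensional,
\item \emph{$SL(2,\R)_t$-admissible} if in addition all weights lie in $a+\Z$,
\item \emph{basic} if it is generated by an eigenvector of $H$, and $\Omega_t$ acts by a real scalar.
\end{itemize}
\end{Def}

\subsection{Solving the relations}

For $x\in\R$, define the polynomial
\[
r_x(\lambda)=(\qd{a+x}+\lambda)(\qd{a-x}-\lambda).
\]
We say that an operator has \emph{degree} $d$ if it maps each $V_c$ into $V_{c+d}$.

\begin{Prop}\label{PropMain}
Let $V=\bigoplus_cV_c$ and $H$ be as in Section \ref{SecBlock}. The formula
\begin{equation}\label{EqQBlock}
Q|_{W_{c+1}}=\frac{1}{\qd{c+1}}\begin{pmatrix}\qd{a+c+1}+\Lambda& R^*\\ R&\qd{a-c-1}-\Lambda\end{pmatrix}
\end{equation}
gives a bijection between
\begin{itemize}
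\item the $*$-representations of $\Uq$ on $V$ with the given action of $H$, and
\item the pairs of adjointable operators $\Lambda=\Lambda^*$ and $R$ on $V$, of degrees $0$ and $2$, such that for all $c$
\begin{equation}\label{EqLadder}
\Lambda R=R\Lambda,\qquad R^*R|_{V_c}=r_{c+1}(\Lambda)|_{V_c},\qquad RR^*|_{V_c}=r_{c-1}(\Lambda)|_{V_c}.
\end{equation}
\end{itemize}
The Casimir element acts as $\Lambda$. The subrepresentations are the graded subspaces invariant under $\Lambda,R,R^*$, and the intertwiners are the degree $0$ maps intertwining these three operators.
\end{Prop}

\begin{proof}
We impose the relations of Proposition \ref{PropPres}, one at a time, on a self-adjoint operator $Q$ on $\C^2\otimes V$.

Relation (a) says that $Q$ is a direct sum of self-adjoint blocks \eqref{EqBlocks}. We use the first column of \eqref{EqQBlock} to \emph{define} $\Lambda$ and $R$ on $V_c$. In particular, $\qd{c+1}Q_c^+=\qd{a+c+1}+\Lambda$ on $V_c$.

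Since $p_c^++p_c^-=1$, Lemma \ref{LemTrace} gives
\[
\qd{c}\Tr_q(Q)=\qd{c+1}Q_c^++\qd{c-1}Q_c^-\qquad\text{on }V_c.
\]
As $\qd{c}\qd{a+1}=\qd{a+c+1}+\qd{a-c+1}$, relation (b) is equivalent to $\qd{c-1}Q_c^-=\qd{a-c+1}-\Lambda$ on each $V_c$. Hence (a) and (b) together say exactly that $Q$ has the form \eqref{EqQBlock}, for an arbitrary self-adjoint $\Lambda$ of degree $0$ and an arbitrary adjointable $R$ of degree $2$.

Put $M=\qd{a+c+1}+\Lambda$ and $N=\qd{a-c-1}-\Lambda$, so that $M+N=\qd{a}\qd{c+1}$ and $MN=NM=r_{c+1}(\Lambda)$. On $W_{c+1}\cong V_c\oplus V_{c+2}$ we find
\[
\qd{c+1}^2\,Q(\qd{a}-Q)=\begin{pmatrix} M& R^*\\ R& N\end{pmatrix}\begin{pmatrix} N& -R^*\\ -R& M\end{pmatrix}
=\begin{pmatrix} r_{c+1}(\Lambda)-R^*R& R^*\Lambda-\Lambda R^*\\ \Lambda R-R\Lambda& r_{c+1}(\Lambda)-RR^*\end{pmatrix}.
\]
So (c) is equivalent to \eqref{EqLadder}, and we have the bijection.

To identify $\Lambda$, use Lemma \ref{LemTrace} once more, together with \eqref{EqDiag} and \eqref{EqQ}. On $V_c$,
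\begin{align*}
\qd{a+c+1}+\Lambda=\qd{c}\Tr_q(Qp_c^+)&=q(q^cQ_{11}-iQ_{12})+q^{-1}(iQ_{21}+q^{-c}Q_{22})\\
&=\qd{a+c+1}+iq^{-1}X+[[c]]Z-iqY,
\end{align*}
which shows that $\Lambda=\Omega_t$.

Lastly, a subspace $V'$ is $H$-invariant if and only if it is graded. It is then a subrepresentation if and only if $Q$ preserves $\C^2\otimes V'$, which by \eqref{EqQBlock} means that $\Lambda,R,R^*$ preserve $V'$. The same argument applies to intertwiners.
\end{proof}

\subsection{Classification of irreducible representations}

\begin{Def}
Let $\lambda\in\R$. A \emph{$\lambda$-string} is a non-empty set $C$ of consecutive terms of a progression $b+2\Z\subseteq\R$ such that, for all $c\in C$ and both signs,
\[
r_{c\pm1}(\lambda)>0\quad\text{if }c\pm2\in C,\qquad\qquad r_{c\pm1}(\lambda)=0\quad\text{if }c\pm2\notin C.
\]
\end{Def}

Given a $\lambda$-string $C$, take a vector space with orthonormal basis $(\xi_c)_{c\in C}$, where $\xi_c$ has weight $c$. With $\xi_c=0$ for $c\notin C$, put
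\begin{equation}\label{EqModel}
\Lambda=\lambda,\qquad R\xi_c=\sqrt{r_{c+1}(\lambda)}\,\xi_{c+2},\qquad R^*\xi_c=\sqrt{r_{c-1}(\lambda)}\,\xi_{c-2}\qquad(c\in C).
\end{equation}
These operators satisfy \eqref{EqLadder}, so they define an admissible $*$-representation. A string is determined by $\lambda$ and any one of its elements $b$, and we denote this representation by $L_{\lambda,b}$. Different pairs $(\lambda,C)$ give inequivalent representations, because $\lambda$ is the value of $\Omega_t$ and $C$ is the set of weights.

\begin{Prop}\label{PropIrr}
For a $*$-representation $V$, the following are equivalent:
\begin{enumerate}
\item[(i)] $V$ is admissible and irreducible,
\item[(ii)] $V$ is basic,
\item[(iii)] $V$ is unitarily equivalent to the representation \eqref{EqModel} attached to some $\lambda$-string.
\end{enumerate}
\end{Prop}

\begin{proof}
(i)$\Rightarrow$(ii). The self-adjoint operator $\Lambda$ has a real eigenvalue $\lambda$ on some finite-dimensional $V_b\neq0$. By Proposition \ref{PropMain}, $\Ker(\Lambda-\lambda)$ is a subrepresentation, so it equals $V$. Any non-zero vector of $V_b$ generates $V$.

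(ii)$\Rightarrow$(iii). Let $\Omega_t$ act by $\lambda$, and let $\xi_b\in V_b$ be a cyclic unit vector. By \eqref{EqMove}, if $F\subseteq V$ is finite-dimensional and $H$-invariant, then so is $F+\sum_{j,l}Q_{jl}F$. Hence $V$ is a union of such subspaces. As $H$ is self-adjoint, it follows that $V=\bigoplus_cV_c$, and Proposition \ref{PropMain} applies.

By \eqref{EqLadder}, the operators $R^*R$ and $RR^*$ are scalar on each $V_c$. The vectors $R^n\xi_b$ and $(R^*)^n\xi_b$ with $n\geq0$ therefore span a subrepresentation, which must be $V$. So the weights form a set $C$ of consecutive terms of $b+2\Z$, each has multiplicity one, and $R\colon V_c\to V_{c+2}$ is non-zero whenever $c,c+2\in C$. For a unit vector $\xi_c\in V_c$ we have
\[
\|R\xi_c\|^2=r_{c+1}(\lambda),\qquad \|R^*\xi_c\|^2=r_{c-1}(\lambda).
\]
Thus $C$ is a $\lambda$-string. Choosing the phases of the $\xi_c$ successively, starting from $\xi_b$, gives \eqref{EqModel}.

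(iii)$\Rightarrow$(i). A non-zero subrepresentation is graded, so it contains some $\xi_c$. By \eqref{EqModel} it contains all of them.
\end{proof}

It remains to list the strings. This gives the first classification theorem, \cite[Theorem 3.16]{DCDz24}.

\begin{Theorem}\label{TheoClass}
Up to unitary equivalence, the irreducible admissible $*$-representations of $\Uq$, or equivalently the basic ones, are exactly the $L_{\lambda,b}$ in the following list, where $\epsilon=\pm1$. They are pairwise inequivalent, and each weight has multiplicity one.
\begin{enumerate}
\item $b\in(a-2,a]$ and $-\qd{a+b'+1}<\lambda<\qd{a-b-1}$, where $b'$ is the element of $b+2\Z$ in $(-a-2,-a]$. The set of weights is $b+2\Z$.
\item $b>\epsilon a$ and $\lambda=\epsilon\qd{b-1-\epsilon a}$. The set of weights is $b+2\Z_{\geq0}$.
\item $b<\epsilon a$ and $\lambda=\epsilon\qd{b+1-\epsilon a}$. The set of weights is $b-2\Z_{\geq0}$.
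\item $b=\epsilon a$ and $\lambda=\epsilon(q+q^{-1})$. The only weight is $b$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We show that the list contains each pair $(\lambda,C)$, with $C$ a $\lambda$-string, exactly once.

Suppose first that $C=b+2\Z$, and normalize $b\in(a-2,a]$. The two factors of $r_x(\lambda)$ have positive sum. So $C$ is a $\lambda$-string if and only if
\[
-\qd{a+c+1}<\lambda<\qd{a-c-1}\qquad\text{for all }c\in C.
\]
Since $|a+b'+1|\leq1$ and $|a-b-1|\leq1$, the strongest bounds occur at $c=b'$ and $c=b$ respectively. This is case (1).

Next, put $\epsilon=1$ if $\lambda\geq0$ and $\epsilon=-1$ otherwise. Then
\[
r_x(\lambda)=(\qd{x+\epsilon a}+|\lambda|)(\qd{x-\epsilon a}-|\lambda|).
\]
If a $\lambda$-string has least element $b$, then $r_{b-1}(\lambda)=0$, that is, $\lambda=\epsilon\qd{b-1-\epsilon a}$. For this value of $\lambda$, the sign of $r_x(\lambda)$ is the sign of $|x-\epsilon a|-|b-1-\epsilon a|$. In particular, $r_{b+1}(\lambda)$ has the sign of $b-\epsilon a$, which leaves three possibilities.
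\begin{itemize}
\item If $b<\epsilon a$, then $r_{b+1}(\lambda)<0$, and no $\lambda$-string contains $b$.
\item If $b=\epsilon a$, then $r_{b+1}(\lambda)=0$, and $b$ alone forms a $\lambda$-string. This is case (4).
\item If $b>\epsilon a$, then $r_x(\lambda)>0$ for all $x\geq b+1$, and $b+2\Z_{\geq0}$ is a $\lambda$-string. This is case (2).
\end{itemize}
Finally, $r_x$ is unchanged under $(a,x)\mapsto(-a,-x)$. Applying this symmetry, the strings with a greatest element are those of cases (3) and (4).

There are no repetitions, since $C$ determines the case and the number $b$, while $\epsilon$ is the sign of $\lambda$.
\end{proof}

Restricting the weights gives the second classification theorem, \cite[Theorem 3.17]{DCDz24}.

\begin{Theorem}\label{TheoMain}
The following representations are pairwise inequivalent, and up to unitary equivalence they exhaust the irreducible $SL(2,\R)_t$-admissible $*$-representations of $\Uq$:
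\begin{enumerate}
\item $\mathscr{L}_\lambda^+=L_{\lambda,a}$ for $-\qd{1-2s}<\lambda<q+q^{-1}$, where $s\in[0,1)$ and $a+s\in\Z$;
\item $\mathscr{L}_\lambda^-=L_{\lambda,a-1}$ for $-\qd{1-2s}<\lambda<2$, where $s\in[0,1)$ and $a+s\in\frac12+\Z$;
\item $\mathscr{D}_n^\pm=L_{\qd{n-1},\,a\pm n}$ for integers $n>0$;
\item $\mathscr{E}_n^\pm=L_{-\qd{\pm2a+n-1},\,a\pm n}$ for integers $n>\mp2a$;
\item the trivial representation $\mathscr{I}=L_{q+q^{-1},\,a}$;
\item if $2a\in\Z$, the one-dimensional representation $\mathscr{C}=L_{-(q+q^{-1}),\,-a}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We impose $b\in a+\Z$ in Theorem \ref{TheoClass}. In case (1) this leaves $b=a$ and $b=a-1$, with upper bounds $\qd{1}$ and $\qd{0}$. The number $a+b'+1$ is the representative of $a+b+1$ modulo $2$ in $(-1,1]$, which is $1-2s$ for the stated $s$. In cases (2) and (3), write $b=a+n$ and $b=a-n$ respectively. Then $\epsilon=1$ gives $\mathscr{D}_n^\pm$, and $\epsilon=-1$ gives $\mathscr{E}_n^\pm$. In case (4), the value $b=a$ is always allowed, and $b=-a$ is allowed exactly when $2a\in\Z$.
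\end{proof}

\begin{Rem}
Our labels agree with those of \cite{DCDz24}. The module called $L_{\lambda,b}$ there, when unitary, is basic with Casimir value $\lambda$ and weight $b$, and these data determine it by Proposition \ref{PropIrr}. The bases agree as well, up to non-zero scalars. Indeed, the ladder operators used there are
\[
T_c^\pm=\pm iq^{\pm c}X-\qd{1}Z\pm iq^{\mp c}Y-t=-\qd{c}\,(u_c^\mp)^*Qu_c^\pm,
\]
and \eqref{EqQBlock} shows that on $V_c$
\[
T_c^+=-\sqrt{\qd{c}/\qd{c+2}}\;R,\qquad T_c^-=-\sqrt{\qd{c}/\qd{c-2}}\;R^*.
\]
\end{Rem}

\section{Outlook}

We end with three comments on the scope of the argument.

\begin{itemize}
\item Proposition \ref{PropMain} assumes neither irreducibility nor finite multiplicities. It describes every $*$-representation on which $H$ is diagonalizable. In Proposition \ref{PropIrr}, finite multiplicity served only to produce an eigenvector of $\Lambda$.
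\item The inner product on $V$ plays no role in Lemma \ref{LemTrace}. The proof of Proposition \ref{PropMain} therefore also describes all modules on which $H$ is diagonalizable with real eigenvalues. One replaces $R^*$ by an independent operator of degree $-2$ which commutes with $\Lambda$. For $t=0$ and integer weights, these are the modules studied in \cite{GE25}.
\item Drinfeld double coideals are available for all semisimple real Lie groups \cite{DC24}. Our argument depends on each eigenspace of $D$ meeting only two weight spaces, and we do not know how much of it survives in higher rank.
\end{itemize}

\begin{thebibliography}{DCDz24}

\bibitem[Bar47]{Bar47} V.~Bargmann, \emph{Irreducible unitary representations of the Lorentz group}, Ann. of Math. (2) \textbf{48} (1947), 568--640.

\bibitem[DC16]{DC16} K.~De Commer, \emph{C$^*$-algebraic partial compact quantum groups}, J. Funct. Anal. \textbf{270} (2016); arXiv:1508.02205.

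\bibitem[DC24]{DC24} K.~De Commer, \emph{Quantisation of semisimple real Lie groups}, arXiv:2404.05397.

\bibitem[DCDz24]{DCDz24} K.~De Commer and J.~R.~Dzokou Talla, \emph{Quantum $SL(2,\R)$ and its irreducible representations}, J. Operator Theory \textbf{91} (2024), no.~2, 443--470. Statement numbers refer to arXiv:2107.04258.

\bibitem[DCY15]{DCY15} K.~De Commer and M.~Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II. Classification of quantum homogeneous spaces for quantum $SU(2)$}, J. Reine Angew. Math. \textbf{708} (2015), 143--171.

\bibitem[GE25]{GE25} Y.~Gaudillot-Estrada, \emph{A non-unitary approach to the $q$-deformation of $SL(2,\R)$}, arXiv:2510.25350.

\bibitem[Hal69]{Hal69} P.~R.~Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. \textbf{144} (1969), 381--389.

\bibitem[KS97]{KS97} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum groups and their representations}, Texts and Monographs in Physics, Springer, Berlin, 1997.

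\bibitem[Koo93]{Koo93} T.~H.~Koornwinder, \emph{Askey--Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. \textbf{24} (1993), 795--813.

\bibitem[Pod87]{Pod87} P.~Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. \textbf{14} (1987), 193--202.

\bibitem[Sto03]{Sto03} J.~V.~Stokman, \emph{Vertex-IRF transformations, dynamical quantum groups and harmonic analysis}, Indag. Math. (N.S.) \textbf{14} (2003), 545--570.

\bibitem[Tan23]{Tan23} M.~Tanaka, \emph{A proper $1$-cocycle on a Podle\'s sphere}, arXiv:2305.10048.

\end{thebibliography}

\end{document}
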